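\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{post}{Postulate}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\Hol}{\mathcal{H}}

\title{No Transmission, No Visible Trapped Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in the classical limit of AdS/CFT, every outer trapped surface is
hidden behind an event horizon because decoupled boundary theories cannot signal
to one another. The proof replaces the interior of the surface by a null
hypersurface that runs out to a second AdS boundary, so that a visible surface
would make a wormhole traversable. We assume that the new initial data are
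holographic and that the replacement propagates causally. We do not need the
holographic entropy formula, the absence of evaporating singularities, an energy
condition, genericity, or any condition on the ingoing expansion or on the past
of the surface, and the argument works in every dimension $D\geq 3$. The result
extends to trapped surfaces in any homology class and to all nondegenerate
marginal surfaces. It also has a converse: under our two dynamical assumptions,
censorship of outer trapped surfaces is equivalent to the absence of signaling
between boundaries.
\end{abstract}

\section{Introduction}\label{sec:intro}

A trapped surface can be found on a single time slice, whereas locating an event
horizon takes the entire future. Much of black hole physics depends on inferring
the second from the first. The textbook justification~\cite{HawEll} is weak
cosmic censorship~\cite{Pen69}, in the form of a predictability assumption on the
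region visible from infinity. Since naked singularities do form in classical
gravity~\cite{LehPre10}, one would like a justification that tolerates them.

Engelhardt and Folkestad~\cite{EngFol20} gave one in AdS/CFT. They located a
marginally trapped surface outside a given trapped surface, placed it in the
future of a Hubeny--Rangamani--Takayanagi (HRT)
surface~\cite{RyuTak06,HubRan07} by changing the spacetime behind it, and then
invoked causal wedge inclusion. Besides the HRT formula, entanglement wedge
reconstruction and the null energy condition, their theorem assumes that
\begin{enumerate}
\item[(a)] classical singularities never evaporate;
\item[(b)] the trapped surface is homologous to the boundary, and either it or a
trapped surface outside it has a regular past (is ``past well-behaved'');
\item[(c)] the spacetime satisfies a generic condition;
\item[(d)] one of the marginally outer trapped surfaces produced in the proof has
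negative ingoing expansion;
\item[(e)] a theorem on marginal surfaces proved for $D=4$ holds in other
dimensions.
\end{enumerate}
Assumption (a) is a restriction on naked singularities themselves. It is in
tension with the expectation that the Gregory--Laflamme singularity is a brief
event after which classical evolution resumes~\cite{Emp20}. Assumptions (b)--(e)
come from the detour through a marginal surface.

In this article we remove (a)--(e), along with the entropy formula, wedge
reconstruction and the energy condition. The only consistency condition that we
take from the boundary theory is the no transmission principle of Engelhardt and
Horowitz~\cite{EngHor15}: independent field theories cannot exchange signals. We
prove that it hides every \emph{outer} trapped surface, whatever the sign of the
ingoing expansion (Theorem~\ref{thm:main}). It follows that trapped surfaces in
any homology class are hidden, as are nondegenerate marginal surfaces, stable or
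not (Theorems~\ref{thm:trapped} and~\ref{thm:marginal}). The boundary input
cannot be weakened further, because the conclusion implies it
(Theorem~\ref{thm:converse}).

Like that of~\cite{EngFol20}, our argument compares the given spacetime with an
auxiliary one, and so it is conditional on two statements about dynamics: the
auxiliary initial data have a holographic evolution, and the two evolutions differ
only in the causal future of the data that were changed. We state these as
postulates in Section~\ref{sec:outer}, where we also compare them with the
corresponding steps of~\cite{EngFol20}. Everything below concerns the strictly
classical limit.

\paragraph{Outline of the Proof:} let $\tau$ be outer trapped, so that its future
outgoing light rays converge. Followed into the past, the same rays move inward
and \emph{diverge}. On a diverging null hypersurface the Raychaudhuri equation
places no restriction on the geometry of the cross sections; it only fixes the
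affine parameter. We may therefore discard the interior of $\tau$ and let the
cross sections grow until they match those near an AdS boundary. The other
constraints are linear ordinary differential equations, and we show that their
solutions have the correct falloff.

The result is two-sided initial data in which everything that has been changed
lies on light rays emitted from the new boundary (Fig.~\ref{fig}). By no
transmission, the original boundary sees none of it. By causality, the original
boundary then has the same view as it had before the change, and so it never saw
$\tau$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[very thick] (2.5,-2.4) -- (2.5,3.4) node[above] {$\scri$};
\draw[very thick] (-2,-2.4) -- (-2,3.4) node[above] {$\scri'$};
\draw[thick] (0,0) -- (2.5,0) node[midway,below] {$H$};
\draw[thick] (-2,-2) -- (0,0) node[midway,below right] {$N$};
\draw[dashed] (0,0) -- (2.5,3);
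\fill (0,0) circle (2.5pt) node[above left] {$\tau$};
\fill (2.5,3) circle (2.5pt) node[right] {$p$};
\fill (-2,-2) circle (2.5pt);
\end{tikzpicture}
\caption{The exterior $H$ of $\tau$ is kept, and the interior is replaced by a null
hypersurface $N$ emitted from a new boundary $\scri'$. A signal from any point of
$N$ to $p$ (dashed) would extend to a signal from $\scri'$ to $\scri$.}
\label{fig}
\end{figure}

\paragraph{Relation to Prior Work:} the strategy of changing the interior of a
surface and applying a holographic principle to the result is that
of~\cite{EngFol20}. It rests on the null gluing of Engelhardt and
Wall~\cite{EngWal18}, which was adapted to non-marginal surfaces
in~\cite{BouNom18}. Those constructions end on an extremal surface, while ours
ends on a boundary. We solve the Raychaudhuri equation for the inaffinity as
Chru\'sciel and Paetz do~\cite{ChrPae12}. The no transmission principle was used
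in~\cite{EngHor15} to exclude traversable wormholes and certain naked
singularities. The passage from hidden trapped surfaces to nontraversable wormholes
is the idea behind topological censorship~\cite{FriSch93,GalSch99,ChrGal08}, and
Theorem~\ref{thm:converse} is a version of it. Our contribution is the opposite
implication.

Later work has gone in other directions. Ref.~\cite{Crypto} dispenses with (a)
and includes quantum corrections for \emph{extremal} surfaces, using the complexity
of bulk reconstruction. It also derives the existence of a horizon from
pseudorandom dynamics. Neither result locates a general trapped surface, such as one
formed in a collapse with no extremal surface. Ref.~\cite{Kum26} treats quantum
trapped surfaces, but assumes that no naked singularity intervenes.
Ref.~\cite{EngNal26} tests censorship in string vacua through the Penrose
inequality.

\subsection{Assumptions and Conventions}\label{sec:conv}

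\paragraph{Assumptions:} the bulk theory is Einstein gravity in $D=d+2\geq3$
dimensions, $G_{ab}+\Lambda g_{ab}=T_{ab}$, with
$\Lambda=-d(d+1)/2L^2$. The matter is minimally coupled. It may include scalars
$\phi$, valued in a vector space and with an AdS vacuum at $\phi=0$, and for
$D\geq4$ a Maxwell field under which they may be charged. The proof applies to any
matter whose null constraints have the form given in Section~\ref{sec:completion}.
Spacetimes are time oriented. We do not assume global hyperbolicity or restrict the
singularities.

\paragraph{Conventions:}
\begin{enumerate}
\item Boundary: $\scri$ denotes one component of the conformal boundary
$\partial M$. Each component is timelike, globally hyperbolic and spatially
compact. It has no final time slice, though it may last only a finite time. A
\emph{cut} is a Cauchy slice of a component. Boundary conditions never couple
different components.

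\item Bulk: causal relations are evaluated in the conformal completion. Fields are
smooth along the hypersurfaces on which we evaluate them. Elsewhere we allow
impulsive waves, so the metric need only be locally Lipschitz. The sets $I^\pm$
are then still open, and $x\in J^-(y)$ together with $y\in I^-(z)$ implies
$x\in I^-(z)$, as does the relation with $I^-$ and $J^-$
interchanged~\cite{ChrGra11}.

A point $p$ \emph{sees} $x$ if $x\in I^-(p)$. A set is \emph{hidden} from $\scri$
if it is disjoint from $J^-[\scri]$, that is, if it lies in the black hole region
of $\scri$. Every point of $\scri$ has later points on $\scri$, so
$J^-[\scri]=I^-[\scri]$ is open.

A \emph{surface} is a smooth, compact, spacelike, embedded submanifold of
codimension two without boundary; it may be disconnected. A \emph{slice} is an
achronal hypersurface, piecewise spacelike or null, that is compact in the
conformal completion and is bounded only by cuts. Near each cut it is smooth and
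transverse to $\partial M$. An \emph{exterior} $H$ of a surface $\tau$ is defined
in the same way, except that $\tau$ is also part of its boundary. An exterior
need not extend to a slice, so the interior of $\tau$ may be singular.

The future null normals of $\tau$ are $k^a$ and $\ell^a$, with $k\cdot\ell=-1$ and
with $k^a$ on the side of $H$. We call $\tau$ \emph{outer trapped} if it has an
exterior and $\theta_k<0$. We call any surface \emph{trapped} if both of its future
null expansions are negative.
\end{enumerate}

\section{Second Boundaries Behind Outer Trapped Surfaces}\label{sec:completion}

This section concerns only the constraint equations. Consider a null hypersurface
$N=[0,\infty)\times\tau$ with coordinate $s$ and past-directed generator
$n=\partial_s$. Let $m$ be the other null normal of the cross sections, with
$n\cdot m=-1$. The cross sections have metric $h_{AB}$, connection $D_A$ and scalar
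curvature $R[h]$. Define
\begin{equation}
B_{AB}=\tfrac12\partial_sh_{AB},\quad \vartheta=h^{AB}B_{AB},\quad
\nabla_nn=\kappa n,\quad \eta_A=-m_a\nabla_An^a,\quad E=F_{ab}n^am^b,
\end{equation}
and let $\bar\vartheta$ be the expansion along $m$. In the gauge
$\mathcal A_s=0$, the Maxwell potential is a family of connections $\mathcal A(s)$
on a fixed bundle over $\tau$. We call $\Phi=(h,\mathcal A,\phi)$ the \emph{free
fields}. The constraints on $N$ are
\begin{align}
\kappa\vartheta&=\partial_s\vartheta+B_{AB}B^{AB}+T_{nn},\label{eq:ray}\\
(\partial_s+\vartheta)E&=D^AF_{nA}+j,\label{eq:gauss}\\
(\partial_s+\vartheta)\eta_A&=D_A(\kappa+\vartheta)-D^BB_{AB}+t_A+EF_{nA},
\label{eq:twist}\\
(\partial_s+\vartheta+\kappa)\bar\vartheta&=D^A\eta_A+\eta^A\eta_A-\tfrac12R[h]
+\Lambda+t+\tfrac12E^2.\label{eq:cross}
\end{align}
The second is the Gauss law. The others are Eqs.~(19), (26) and (32)
of~\cite{ChrPae12}, whose $\xi_A$ and $\zeta$ are our $-2\eta_A$ and
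$2\bar\vartheta$. We have written $T_{nA}=t_A+EF_{nA}$ and
$T_{nm}=t+\frac12E^2$. All we need to know about the matter is that
$T_{nn}$, $F_{nA}$, $j$, $t_A$ and $t$ depend only on $\Phi$ and its derivatives
along $N$. For example, a neutral scalar and a Maxwell field give $j=0$ and
\begin{equation}
\begin{gathered}
T_{nn}=(\partial_s\phi)^2+F_{nA}F_n{}^A,\qquad
t_A=\partial_s\phi\,D_A\phi+F_{nB}F_A{}^B,\\
t=\tfrac12D_A\phi D^A\phi+V(\phi)+\tfrac14F_{AB}F^{AB}.
\end{gathered}
\end{equation}
For charged scalars the derivatives become gauge covariant and $j$ is the
component of the current along $n$.

Next we specify the asymptotics that we want $N$ to have.

\begin{defn}\label{def:model}
A \emph{model end} for $\tau$ is the data, marked by a subscript $0$, on a null
hypersurface $[s_0,\infty)\times\tau$ fired to the future from a cut of an
asymptotically locally AdS solution. The cut is at $s=\infty$, and the Maxwell
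bundle is the given bundle over $\tau$. The parameter is affine ($\kappa_0=0$),
$\vartheta_0>0$, and for some metric $\gamma$ on $\tau$,
\begin{equation}\label{eq:falloff}
s^{-2}h_0\to\gamma,\qquad \eta_{0A}=O(1),\qquad F_{0\,nA},\,E_0=O(s^{-2}),
\end{equation}
together with all derivatives along $\tau$.
\end{defn}

Only a neighborhood of one cut is involved, and the solution need not extend into
the bulk. If $\tau$ admits a metric with $\mathrm{Ric}[\gamma]=(d-1)K\gamma$ and
carries no magnetic flux, we can take a surface of constant $v$ in
\begin{equation}
g_0=-\left(K+s^2/L^2\right)dv^2+2\,dv\,ds+s^2\gamma .
\end{equation}
This covers spheres and tori in any dimension, and all topologies for $D=3,4$.
Magnetic flux in $D=4$ is covered by the magnetically charged version of this
metric. For other topologies, choose a real analytic $\gamma$ and use the vacuum
Fefferman--Graham solution with boundary metric $-dv^2/L^2+\gamma$, whose series
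converges for analytic data~\cite{FefGra07,Kic04}. In the one remaining case,
magnetic flux through $\tau$ in $D\geq5$, we assume that a model end exists.

Write $\rho=(\det h/\det\gamma)^{1/2}$, so that $\vartheta=\partial_s\ln\rho$.

\begin{defn}\label{def:completion}
Let $\tau$ be a surface in $M$ with exterior $H$. A \emph{null completion} of $H$
is $S'=H\cup N$, joined at $s=0$, where $N$ carries a smooth solution of
\eqref{eq:ray}--\eqref{eq:cross} such that
\begin{enumerate}
\item for small $s$, the data are those induced by $M$ on the null hypersurface
fired from $\tau$ along $n=-k$;
\item for large $s$, $\kappa=0$ and the free fields equal those of a model end;
\item $\rho(E-E_0)$, $\rho(\eta_A-\eta_{0A})$ and
$\rho(\bar\vartheta-\bar\vartheta_0)$ have finite limits as $s\to\infty$.
\end{enumerate}
\end{defn}

By the first condition there is no shell or other junction at $\tau$. By the other
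two, the data at large $s$ differ from the model end by terms of order $s^{-d}$.
These are the normalizable modes that shift the boundary densities of charge,
momentum and energy. Such data are the starting point of the characteristic
formulation of AdS dynamics~\cite{CheYaf13}. As an example, for a symmetric trapped
sphere in the eternal Schwarzschild--AdS black hole, one choice of $N$ is the light
cone that arrives at the sphere from the opposite boundary. The next lemma shows
that the same structure can be placed behind any outer trapped surface.

\begin{lem}\label{lem:completion}
If $\tau$ is outer trapped, then its exterior has a null completion, with any
chosen model end.
\end{lem}

\begin{proof}
Mark by a subscript $M$ the data that $M$ induces along $-k$, with $s$ affine. At
$s=0$ we have $\vartheta_M=-\theta_k>0$. By compactness there is an $\epsilon>0$
such that these data are smooth and $\partial_s\rho_M>0$ on $[0,2\epsilon]$.
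Since $\rho_0\to\infty$ uniformly, we can choose $s_1$ with
$s_1-1>\max(s_0,2\epsilon)$ and
\begin{equation}\label{eq:room}
\rho_0(s_1-1,x)>\rho_M(2\epsilon,x)\qquad\text{for all }x\in\tau.
\end{equation}
Take smooth functions $\chi_M(s),\chi_0(s)\in[0,1]$, where $\chi_M$ equals $1$ for
$s\leq\epsilon$ and $0$ for $s\geq2\epsilon$, and $\chi_0$ equals $0$ for
$s\leq s_1-1$ and $1$ for $s\geq s_1$. Put $\chi_*=1-\chi_M-\chi_0\geq0$.

We first choose the area element. Let $\rho(0,x)=\rho_M(0,x)$ and
\begin{equation}
\partial_s\rho=\chi_M\,\partial_s\rho_M+\chi_0\,\partial_s\rho_0+c(x)\chi_* ,
\end{equation}
with the smooth function $c$ fixed by $\rho(s_1,x)=\rho_0(s_1,x)$. Explicitly,
\begin{equation}
\begin{split}
c\int_0^{s_1}\chi_*\,ds
&=\Big[\rho_0(s_1)-\int_{s_1-1}^{s_1}\chi_0\,\partial_s\rho_0\,ds\Big]
-\Big[\rho_M(0)+\int_0^{2\epsilon}\chi_M\,\partial_s\rho_M\,ds\Big]\\
&\geq\rho_0(s_1-1)-\rho_M(2\epsilon),
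\end{split}
\end{equation}
so $c>0$ by \eqref{eq:room}. Thus $\partial_s\rho>0$ everywhere, $\rho=\rho_M$ for
$s\leq\epsilon$, and $\rho=\rho_0$ for $s\geq s_1$.

The tensor $\tilde h=\chi_Mh_M+\chi_0h_0+\chi_*\gamma$ is positive definite. Define
\begin{equation}
\begin{gathered}
h=\rho^{2/d}\big(\det\tilde h/\det\gamma\big)^{-1/d}\,\tilde h,\qquad
\phi=\chi_M\phi_M+\chi_0\phi_0,\\
\mathcal A=\chi_M\mathcal A_M+\chi_0\mathcal A_0+\chi_*\mathcal A_M(0).
\end{gathered}
\end{equation}
The last expression is a connection because its coefficients sum to one. These
free fields agree with those of $M$ for $s\leq\epsilon$ and with those of the model
end for $s\geq s_1$. The area element of $h$ is $\rho$, so $\vartheta>0$ on all
of $N$.

We can therefore solve \eqref{eq:ray} by division, which gives a smooth $\kappa$.
Since $M$ and the model end both satisfy \eqref{eq:ray} with affine parameter,
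$\kappa=0$ for $s\leq\epsilon$ and for $s\geq s_1$. Now solve \eqref{eq:gauss},
\eqref{eq:twist} and \eqref{eq:cross} in that order, with initial values at $s=0$
taken from $M$. Each is a linear ordinary differential equation for the unknown on
its left side, with smooth coefficients and a source that has already been found.
The solutions exist and are smooth for all $s\geq0$. By uniqueness they equal the
data of $M$ for $s\leq\epsilon$. This proves conditions 1 and 2.

For $s\geq s_1$, let $\delta E$, $\delta\eta$ and $\delta\bar\vartheta$ be the
differences from the model end. On subtracting the two sets of constraints, every
term built from the free fields alone cancels. With $\nabla^\gamma$ the connection
of $\gamma$, what remains is
\begin{align}
\partial_s(\rho\,\delta E)&=0,\\
\partial_s(\rho\,\delta\eta_A)&=(\rho\,\delta E)F_{0\,nA},\\
\partial_s(\rho\,\delta\bar\vartheta)&=
\nabla^\gamma_A\big(h_0^{AB}\rho\,\delta\eta_B\big)
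+h_0^{AB}(2\eta_{0A}+\delta\eta_A)\,\rho\,\delta\eta_B
+(\rho\,\delta E)\big(E_0+\tfrac12\delta E\big).
\end{align}
The first equation says that $\rho\,\delta E$ is independent of $s$. By
\eqref{eq:falloff}, the right side of the second is then $O(s^{-2})$, so
$\rho\,\delta\eta_A$ converges together with its derivatives along $\tau$. In the
third, $h_0^{AB}=O(s^{-2})$ makes the first two terms $O(s^{-2})$. The last term is
$O(s^{-2})$ too, because $\delta E=O(s^{-d})$ and a Maxwell field is present only
for $d\geq2$. Hence $\rho\,\delta\bar\vartheta$ converges, which proves
condition 3.
\end{proof}

The lemma adds no new kind of matter: in pure gravity it produces vacuum data. Its
hypothesis is also sharp. If $T_{nn}\geq0$ and $\theta_k\geq0$ at some point of
$\tau$, then \eqref{eq:ray} in affine parameter keeps $\vartheta\leq0$ along that
generator, and $\rho$ cannot diverge. Under the null energy condition, then, the
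outer trapped surfaces are exactly those that admit a null completion.

\section{Outer Trapped Surfaces Are Hidden}\label{sec:outer}

Let $\Hol$ be the class of classical spacetimes, singular or not, that are dual to
states of the boundary theory. We require three properties of $\Hol$. The first is
the bulk form of the principle of~\cite{EngHor15}.

\begin{post}[No transmission]\label{p:ntp}
Let a slice $S$ of $M\in\Hol$ meet two different boundary components $\scri'$ and
$\scri$. Then no future-directed causal curve runs to $\scri$ from a point of
$\scri'$ on or after $S$.
\end{post}

If there were such a curve, a unitary acting on one boundary could change an
expectation value on the other, although the two theories are decoupled. This
reasoning needs only boundary unitaries whose bulk effects propagate causally,
which are among the ingredients of~\cite{EngFol20}. It does not involve entropy.

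The other two postulates let us compare spacetimes.

\begin{post}[Existence]\label{p:exist}
Let $H$ be an exterior in $M\in\Hol$ and let $S'=H\cup N$ be a null completion. Then
$S'$ is a slice of some $M'\in\Hol$, with $N$ ending on new boundary components.
The components met by $H$ keep their boundary conditions, and last at least as long
in $M'$ as they do in $M$.
\end{post}

\begin{post}[Causal propagation]\label{p:causal}
This $M'$ can be chosen so that the change of data has no effect outside its
causal future, in the following sense. Let $p$ be a boundary point of $M$ in the
future of a cut of $H$. If $p$ sees no point of $N$ in $M'$, then it sees the same
initial points in $M$ as in $M'$. That is, in $M$ it sees no point of
$\tau=H\cap N$, and if $H$ is part of a slice $S$, it sees no point of
$S\setminus H$.
\end{post}

For globally hyperbolic evolution, Postulate~\ref{p:causal} is the domain of
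dependence property. Beyond a Cauchy horizon it says that whatever rule continues
the evolution, it does not consult initial data outside the past of the event in
question. It allows singularities to be naked, to radiate and to evaporate. Some
assumption of this type is needed to learn about $M$ from a different spacetime.

Both postulates have counterparts in the proof of Theorem~1 of~\cite{EngFol20}.
There the glued initial data are taken to be holographic, and the part of the
evolution outside the future of the marginal surface is chosen to agree with the
original spacetime. It is then argued that if the original boundary continues
beyond this common region, so does the new one, and that the continuation is in
causal contact with the surface. The contrapositive of that last step is
Postulate~\ref{p:causal}. One difference should be kept in mind. We apply the
existence assumption to other data: our null segment reaches infinity, and the
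new boundary has the spatial topology of $\tau$, whereas theirs is a reflected copy
of $\scri$.

\begin{thm}\label{thm:main}
Assume Postulates~\ref{p:ntp}--\ref{p:causal}. Let $\tau$ be an outer trapped
surface in $M\in\Hol$, and let $\scri$ be any boundary component met by its
exterior $H$. Then no future-directed causal curve from $\tau$ reaches $\scri$. If
$H$ is part of a slice $S$, the same is true of curves from $S\setminus H$.
\end{thm}

\begin{proof}
Suppose that a causal curve runs from a point $q$ of $\tau$, or of $S\setminus H$,
to $\scri$. By moving its endpoint to the future along $\scri$, we obtain a point
$p\in\scri$ that sees $q$ and lies in the future of the cut $H\cap\scri$.

Lemma~\ref{lem:completion} gives a null completion $S'=H\cup N$. Let $M'$ be the
spacetime provided by Postulates~\ref{p:exist} and~\ref{p:causal}. The point $p$
belongs to its boundary as well.

Suppose that $p$ sees a point $x\in N$ in $M'$. The generator of $N$ through $x$ is
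past directed as $s$ increases, and it ends at $s=\infty$ on a point $x_\infty$ of
a new boundary component $\scri'$. Follow the generator from $x_\infty$ to $x$, and
then a timelike curve from $x$ to $p$. This is a future-directed causal curve from
$S'\cap\scri'$ to $\scri$, which Postulate~\ref{p:ntp} forbids.\footnote{Nothing
depends on emitting the signal exactly at the initial cut. Since $I^-(p)$ is open
and contains $x_\infty$, it also contains later points of $\scri'$.}

So $p$ sees no point of $N$ in $M'$. By Postulate~\ref{p:causal} it does not see
$q$ in $M$, which is a contradiction.
\end{proof}

In particular $M$ has an event horizon, and every path in $H$ from $\tau$ to
$\scri$ meets it. Notice that we never had to follow the future-directed light rays
from $\tau$, or to control the evolution of $M'$. It was enough that the entire
modified region lies in the future of $\scri'$, and this is built into the initial
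data. That is why no assumption about singularities appears.

\section{Trapped and Marginal Surfaces Are Hidden}\label{sec:trapped}

A trapped surface homologous to $\scri$ is outer trapped. Theorem~\ref{thm:main}
therefore already reaches the conclusion of the main theorem of~\cite{EngFol20},
without (a), (c), (d), (e) or the condition on the past in (b). We now remove the
homology condition and then allow the expansion to vanish. In the next two theorems
$M\in\Hol$ is smooth and Postulates~\ref{p:ntp}--\ref{p:causal} hold. Both proofs
use the fact that $I^-[\scri]$ is open, so that a limit of hidden points is hidden.

\begin{thm}\label{thm:trapped}
Let $\tau$ be a trapped surface in a smooth spacelike slice $S$. Then $\tau$ is
hidden from every boundary component that $S$ meets. It need not be connected,
separating or two-sided.
\end{thm}

\begin{proof}
For small $\delta$, the points of $S$ at distance $\delta$ from $\tau$ form a smooth
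surface $\tau_\delta$. The points at distance at least $\delta$ form an exterior of
$\tau_\delta$ that meets the same boundary components as $S$. The normal
exponential map parametrizes $\tau_\delta$ by the unit normal bundle of $\tau$ in
$S$, which is a double cover of $\tau$. As $\delta\to0$ these parametrizations
converge smoothly to the covering map, and the outgoing null normal of
$\tau_\delta$ converges to one of the two future null normals of $\tau$. Both have
negative expansion, so $\tau_\delta$ is outer trapped for small $\delta$. It is
hidden by Theorem~\ref{thm:main}, and every point of $\tau$ is a limit of points of
the $\tau_\delta$.
\end{proof}

For marginal surfaces we need two standard facts~\cite{AndMar07}. First, under a
deformation along $ak^a-\psi\ell^a$, the variation of $\theta_k$ at a point where
it vanishes is
\begin{equation}\label{eq:variation}
\delta\theta_k=\mathcal L\psi-aW,\qquad
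W=\sigma_{ab}\sigma^{ab}+R_{ab}k^ak^b.
\end{equation}
Here $\sigma_{ab}$ is the shear of $k^a$, and the stability operator $\mathcal L$
is $-D^AD_A$ plus terms of lower order. Second, on a connected surface
$\mathcal L$ has a real principal eigenvalue $\lambda$ with a positive
eigenfunction.

\begin{defn}
A connected component of a surface is \emph{degenerate} if $\theta_k\equiv0$,
$W\equiv0$ and $\lambda=0$ all hold on it.
\end{defn}

Strictly stable marginal surfaces ($\lambda>0$), including the minimar surfaces
of~\cite{EngFol20}, are nondegenerate. So are unstable ones ($\lambda<0$), and so
is any marginal surface with $W\neq0$ at a single point of each component.

\begin{thm}\label{thm:marginal}
Let $\tau$ have $\theta_k\leq0$ and no degenerate component. Suppose that its
exterior $H$ lies in a smooth acausal spacelike hypersurface $\Sigma$ that extends
past $\tau$. Then $\tau$ is hidden from every boundary component that $H$ meets.
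\end{thm}

\begin{proof}
We deform $\tau$ into outer trapped surfaces; perturbations of this kind are
familiar from~\cite{AndMet07}. On each component we seek $a$ and $\psi$ such that
$\delta\theta_k<0$ wherever $\theta_k=0$. Let $Z$ be the closed subset of the
component on which $\theta_k=W=0$.

If $Z$ is the whole component, then $\lambda\neq0$. With $\psi_1>0$ the principal
eigenfunction, take $a=0$ and $\psi=-\lambda\psi_1$. Then
$\delta\theta_k=-\lambda^2\psi_1<0$.

Otherwise, choose a smooth function $f$ with no critical point in $Z$. To get one,
start from a Morse function and move its finitely many critical points into the
open complement of $Z$ by a diffeomorphism. For $\psi=e^{bf}$ with $b$ a large
constant,
\begin{equation}
\mathcal L\psi=\big(-b^2D^AfD_Af+O(b)\big)e^{bf}
\end{equation}
is negative on $Z$, and hence on an open neighborhood $U$ of $Z$. On the compact set
$\{\theta_k=0\}\setminus U$, the function $W^2$ is bounded away from zero. Taking
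$a=b'W$ with $b'>0$ large enough gives $\delta\theta_k=\mathcal L\psi-b'W^2<0$ on
all of $\{\theta_k=0\}$.

The domain of dependence $\mathcal D$ of the bulk part of $\Sigma$ is open, globally
hyperbolic and causally convex~\cite[Ch.~14]{ONe83}. Extend the deformation to a
vector field with compact support in $\mathcal D$, and let $\Psi_u$ be its flow.
The expansion of $\Psi_u(\tau)$ is $\theta_k+u\,\delta\theta_k+O(u^2)$. Near
$\{\theta_k=0\}$ the coefficient of $u$ is negative and bounded away from zero, and
elsewhere $\theta_k$ is. So the expansion is negative for all small $u>0$.

It remains to check that $\Psi_u(H)$ is an exterior. In $\mathcal D$, the spacelike
Cauchy surface $\Sigma$ is a level set of a smooth function $T$ with timelike
gradient~\cite{BerSan05}. For small $u$, $T\circ\Psi_{-u}$ also has timelike
gradient. Its level set $\Psi_u(\Sigma)$ is then spacelike and acausal in
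$\mathcal D$, and hence in $M$ by causal convexity. Thus $\Psi_u(\tau)$ is outer
trapped, and it is hidden by Theorem~\ref{thm:main}. Letting $u\to0$ shows that
$\tau$ is hidden.
\end{proof}

Nondegenerate extremal surfaces are a special case. Classically, then, they are
hidden whether or not they are minimal, with no appeal to complexity.

Finally we prove the converse, which uses neither Postulate~\ref{p:exist} nor
Postulate~\ref{p:causal}.

\begin{thm}\label{thm:converse}
Suppose that every outer trapped surface in a spacetime $M$ is hidden from the
boundary components met by its exterior. Then $M$ satisfies the no transmission
property of Postulate~\ref{p:ntp}.
\end{thm}

\begin{proof}
Let a slice $S$ meet $\scri'$ and $\scri$, and suppose that a causal curve runs to
$\scri$ from a point of $\scri'$ on or after the cut $C'=S\cap\scri'$. Extend the
curve to the past along $\scri'$ and to the future along $\scri$. This shows that
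some point of $C'$ lies in the open set $I^-[\scri]$.

Write $g=z^{-2}\hat g$ near $\scri'$, with $z$ a defining function, and let
$\tau_z$ be the level sets of $z$ in $S$ near $C'$. They converge to $C'$, so
$\tau_z$ meets $I^-[\scri]$ for small $z$. Removing the collar between $C'$ and
$\tau_z$ from $S$ leaves an exterior of $\tau_z$ that meets $\scri$. The associated
normal $k^a$ points away from $\scri'$, and we normalize it to have a nonzero limit
on $C'$. The expansions in the two metrics are related by
\begin{equation}
\theta_k=\hat\theta_k-d\,\frac{k^a\partial_az}{z}.
\end{equation}
The first term is bounded. Because $\scri'$ is timelike, $k^a\partial_az$ tends to a
positive function on $C'$. So $\tau_z$ is outer trapped for small $z$, and it is
visible from $\scri$, contrary to the hypothesis.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:converse} combine into a statement about any
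rule for evolving classical data, holographic or not.

\begin{cor}\label{cor}
Let a class of asymptotically AdS solutions satisfy Postulates~\ref{p:exist}
and~\ref{p:causal}. Then exactly one of the following holds:
\begin{enumerate}
\item in every member of the class, every outer trapped surface is hidden from the
boundary components met by its exterior;
\item some member of the class has a traversable wormhole between two boundaries,
in violation of Postulate~\ref{p:ntp}.
\end{enumerate}
\end{cor}

\section{Discussion}\label{sec:disc}

The exterior of an outer trapped surface cannot tell whether the surface was formed
by collapse or lies on a light front sent from another universe. If physics is
causal, the surface is visible in both situations or in neither, and holography
rules out visibility in the second. This is all that is needed to put trapped
surfaces behind horizons. Reversing time in the postulates gives the corresponding
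statements for anti-trapped surfaces and past horizons.

\paragraph{The Dynamical Postulates:} we have not derived
Postulates~\ref{p:exist} and~\ref{p:causal}. A derivation would require a theory of
evolution through singularities. Postulate~\ref{p:exist} also includes local
solvability of the characteristic initial-boundary value problem, which is standard
in numerical work~\cite{CheYaf13} and has been proved in symmetric models such
as~\cite{Mos18}, but for which we know no general theorem. We have not imposed
compatibility conditions to all orders at the new cut, so $M'$ may contain
impulsive waves, as the spacetimes of~\cite{EngWal18} do.

The proof uses less than the postulates provide. Only an arbitrarily short
stretch of the new boundary enters it, so the long-time stability of the theory on
$\mathbb R\times\tau$ plays no role. The original boundary need only survive in $M'$
until one point that saw $\tau$ in $M$. If $\scri$ has a finite lifetime, as after
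the vacuum decays studied in~\cite{EngNal26}, our conclusion is that $\tau$ is not
seen during that lifetime.

\paragraph{Degenerate Horizons:} Theorem~\ref{thm:marginal} does not cover
degenerate surfaces, such as the cross sections of an extremal
Reissner--Nordstr\"om--AdS horizon. By the remark after
Lemma~\ref{lem:completion} they have no null completion, and there need not be
outer trapped surfaces nearby. We do not know whether no transmission forces them to
be hidden.

\paragraph{Quantum Corrections:} classically trapped surfaces can be visible
outside an evaporating black hole, so some step must fail at finite $G\hbar$. No
transmission is exact. What is no longer available is
Lemma~\ref{lem:completion}, since quantum fields on $N$ cannot be prescribed point
by point. It is natural to conjecture that a quantum version of the lemma holds
when the generalized entropy, in place of the area, decreases along $k^a$. Together
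with semiclassical versions of the dynamical postulates, it would hide quantum
trapped surfaces by the same argument. We leave this open.

\end{document}
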